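\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ch}{\mathcal C}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tw}{tw}

\title{Channels and the 2-divisibility of matching counts:\\ sharp bounds for all graphs and all surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A channel of a graph is an element of the kernel of its adjacency matrix modulo $2$. Barkley and Liu proved that the number of channels of a planar graph divides the square of its number of perfect matchings. We prove that for \emph{every} graph it divides the fourth power, and we determine the best possible bound on every closed surface. An orientable surface loses at most one factor of $2$ per handle, whereas the projective plane is already as bad as the class of all graphs. These bounds and the planar theorem are cases of one homological inequality. We also characterize equality in both the general and the planar bound, and we prove Pachter's step-diagonal conjecture.
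\end{abstract}

\section{Introduction}

Graphs are finite and loopless, may have parallel edges, and have an even number of vertices. Let $G=(V,E)$ have adjacency matrix $A$, and let $m_G$ be its number of perfect matchings. Write $v_2$ for the $2$-adic valuation, with $v_2(0)=\infty$. We identify vertex sets with their indicator vectors.

A \emph{channel} is a vertex set in which every vertex of $G$ has an even number of neighbours, counted with multiplicity. The channels form the space $\Ch=\ker(A\bmod 2)\subseteq\F^V$. Since $A\bmod 2$ is alternating, $\dim\Ch$ is even. Throughout we write
\[
\dim\Ch=2k,\qquad k=k(G).
\]

\subsection*{Previous results}

Lov\'asz \cite[Problem 5.18]{Lo} showed that $m_G$ is even if and only if $k>0$. The main theorem of Barkley and Liu \cite[Theorems 1.4 and 3.5]{BL} states that if $G$ is planar, or more generally has a Kasteleyn signing, then $|\Ch|$ divides $m_G^2$. Equivalently,
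\begin{equation}\label{BL}
v_2(m_G)\ge k .
\end{equation}
They observed that \eqref{BL} fails for $K_{3,3}$, where $k=2$ and $m_G=6$. They asked when \eqref{BL} is an equality \cite[Problem 7.1]{BL}. They also used it to prove the divisibility half of a conjecture of Pachter \cite{Pa}.

To my knowledge \eqref{BL} has not been improved, and for arbitrary graphs the best bound in terms of $k$ alone has been Lov\'asz's single factor of $2$. A related result of Kr\"auter and Seifter \cite{KS} says that the permanent of an $n\times n$ matrix with entries $\pm1$ is divisible by $2^{n-\lfloor\log_2(n+1)\rfloor}$.

\subsection*{New results}

\begin{theorem}\label{main}
\textup{(a)} For every graph $G$, the number of channels divides $m_G^4$. Equivalently, $v_2(m_G)\ge\lceil k/2\rceil$.

\textup{(b)} Let $\Sigma$ be a closed connected surface and let $k\ge0$. Among graphs that embed in $\Sigma$ and have $k(G)=k$,
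\[
\min v_2(m_G)=
\begin{cases}
\max\{k-g,\ \lceil k/2\rceil\}&\text{if $\Sigma$ is orientable of genus $g$,}\\
\lceil k/2\rceil&\text{if $\Sigma$ is nonorientable.}
\end{cases}
\]
The minimum is attained by a connected simple bipartite graph.
\end{theorem}

For example, the hypercube of even dimension $d\ge4$ has $A^2\equiv0\pmod2$, so $2k\ge2^{d-1}$. Its number of perfect matchings is therefore divisible by $2^{2^{d-3}}$.

The lower bounds follow from a finer inequality. For channels $C,D$ put
\[
C\wedge D=\{uv\in E:\ C(u)D(v)+C(v)D(u)\text{ is odd}\}.
\]
The degree of $u$ in this edge set is congruent to $C(u)(AD)(u)+D(u)(AC)(u)$, which is even. So if $G$ is embedded in $\Sigma$, there is a homology class $[C\wedge D]\in H_1(\Sigma;\F)$.

\begin{theorem}\label{hom}
Let $G$ be embedded in a closed orientable surface $\Sigma$, and let $L'\subseteq L\subseteq\Ch$ be subspaces. Let $h$ be the dimension of the span of the classes $[C\wedge D]$ with $C\in L$ and $D\in L'$. Then
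\[
4\,v_2(m_G)\ \ge\ \dim L+\dim L'-2h .
\]
\end{theorem}

Every graph embeds in some orientable surface, so the choice $L=\Ch$, $L'=0$ gives Theorem~\ref{main}(a). The choice $L=L'=\Ch$ gives
\begin{equation}\label{genus}
v_2(m_G)\ \ge\ k-\lfloor h/2\rfloor\ \ge\ k-g .
\end{equation}
On the sphere this is \eqref{BL}. More generally, \eqref{BL} holds in any genus provided $h\le1$. The weaker bound $k-g$ also follows directly from the argument of \cite{BL} and the known formula \eqref{arf} below. The bounds that are independent of $g$ require cancellation between the terms of that formula.

Next we determine when Theorem~\ref{main}(a) is exact. For vertex sets $S,S'$ let $e(S,S')=S^{\top}AS'\bmod 2$. For channels $C_1,\dots,C_4$ define
\[
\omega(C_1,C_2,C_3,C_4)=e(C_1\cap C_2,C_3\cap C_4)+e(C_1\cap C_3,C_2\cap C_4)+e(C_1\cap C_4,C_2\cap C_3).
\]

\begin{theorem}\label{digit}
Let $G$ be any graph, with $2n$ vertices.

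\textup{(a)} The function $\omega$ is an alternating $4$-linear form on $\Ch$. If $k$ is even and $C_1,\dots,C_{2k}$ is a basis of $\Ch$, then
\[
\frac{m_G}{2^{k/2}}\equiv\sum_{\Pi}\ \prod_{\{a,b,c,d\}\in\Pi}\omega(C_a,C_b,C_c,C_d)\pmod2,
\]
where $\Pi$ runs over the partitions of $\{1,\dots,2k\}$ into $4$-element sets. Thus $|\Ch|$ is the exact power of $2$ in $m_G^4$ if and only if $k$ is even and this sum is odd.

\textup{(b)} Let $\rho=n-k$. Then
\[
v_2(m_G)\ge n-\max\Big\{t_1+\dots+t_\rho:\ t_i\in\Z_{\ge0},\ \sum_i(2^{t_i}-1)\le n\Big\}.
\]
For all $0\le k\le n$, equality holds for some graph, possibly with parallel edges. The same bound holds for the permanent of any $n\times n$ integer matrix of rank $\rho$ modulo $2$.
\end{theorem}

The case $\rho=1$ of (b) contains the Kr\"auter--Seifter bound.

We also sharpen \eqref{BL} in the plane. Let $G$ be a connected plane graph and let $C,D\in\Ch$. Partition $C\wedge D$ into edge-disjoint cycles. For such a cycle $\gamma$, with vertices $u_1,\dots,u_\ell,u_{\ell+1}=u_1$ in counterclockwise order, put
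\[
\tw(\gamma)=\sum_{j=1}^{\ell}\big(C(u_j)D(u_{j+1})-C(u_{j+1})D(u_j)\big)\in\Z .
\]
Define
\begin{equation}\label{beta}
\beta(C,D)=\#\{\gamma:\gamma\text{ encloses an even number of vertices}\}+\tfrac12\sum_\gamma\tw(\gamma)\pmod 2 .
\end{equation}
If $G$ is bipartite, $C$ is black and $D$ is white, then every $\tw(\gamma)$ vanishes and $\beta(C,D)$ is just a count of cycles.

\begin{theorem}\label{plane}
For a connected plane graph, $\beta$ is a well-defined alternating bilinear form on $\Ch$, and
\[
v_2(m_G)\ge k+\tfrac12\dim\rad\beta .
\]
Moreover, $v_2(m_G)=k$ if and only if $\beta$ is nondegenerate.
\end{theorem}

This answers the first question of \cite[Problem 7.1]{BL} for planar graphs, and it improves \eqref{BL} whenever \eqref{BL} is not exact. As an application we prove Pachter's conjecture, in the form stated in \cite[Conjecture 1.1]{BL}.

\begin{theorem}\label{pachter}
In the grid graph on $\{1,\dots,2r\}^2$, let $e_i$ be the edge from $(i,i)$ to $(i+1,i)$, for $1\le i\le r$. If any $p$ of the edges $e_i$ are deleted, the number of perfect matchings is $2^{r-p}$ times an odd number.
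\end{theorem}

\section{Tools}

Given an orientation of $G$, let $K$ be its skew adjacency matrix. Then $\Pf K=\sum_M\sgn(M)$, a signed sum over the perfect matchings. If the edges are weighted, each term is multiplied by the weights of its edges. We use the identities $\det K=(\Pf K)^2$ and $\Pf(P^\top KP)=\det P\cdot\Pf K$.

For $F\subseteq E$, let $K[F]$ be the skew adjacency matrix of the edges in $F$. If integer vectors $c,d$ reduce modulo $2$ to channels $C,D$, then
\begin{equation}\label{pair}
c^\top K[F]\,d=\sum_{(u\to v)\in F}(c_ud_v-c_vd_u)\equiv|F\cap(C\wedge D)|\pmod2 .
\end{equation}

We quote three standard sign rules.

\begin{itemize}
\item[(S1)] (Kasteleyn \cite{Ka}; see \cite[\S8.3]{LP}.) A connected plane graph has an orientation in which each bounded face has an odd number of clockwise edges. In any such orientation $\Pf K=\pm m_G$. Also, for each cycle, the number of clockwise edges plus the number of enclosed vertices is odd.

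\item[(S2)] (Tesler \cite{Te}.) A graph drawn in the plane with transverse edge crossings has an orientation with $\sgn(M)=\varepsilon(-1)^{\operatorname{cr}(M)}$ for all $M$. Here $\operatorname{cr}(M)$ is the number of crossings in the drawing of $M$, and $\varepsilon=\pm1$ is constant.

\item[(S3)] (\cite{GL,Te,CR}, in the form given in \cite[\S2]{LM}.) Let $G$ be embedded in a closed orientable surface $\Sigma$. Let $H=H_1(\Sigma;\F)$, with its nondegenerate intersection form $x\cdot y$. There is an additive map $F\mapsto[F]$ from edge sets to $H$ that sends cycles to their homology classes. There are also a function $q:H\to\F$ with $q(x+y)=q(x)+q(y)+x\cdot y$ and an orientation with $\sgn(M)=\varepsilon(-1)^{q([M])}$ for all $M$.
\end{itemize}

The next two lemmas are standard, and we include their proofs.

\begin{lemma}\label{gauss}
Let $Q:\F^t\to\F$ be a polynomial of degree at most $2$, and let $S=\sum_x(-1)^{Q(x)}$. Then $v_2(S)\ge t/2$. For the function $q$ in \textup{(S3)}, $S=\pm2^g$, where $g$ is the genus.
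\end{lemma}

\begin{proof}
We have $S^2=\sum_y\sum_x(-1)^{Q(x+y)+Q(x)}$. The exponent is affine in $x$, so each inner sum is $0$ or $\pm2^t$. For $q$ we have $t=2g$, and only $y=0$ contributes.
\end{proof}

Let $\mathcal O$ be either $\Z$ localized at $\pi=2$, or $\Z[\ii]$ localized at $\pi=\ii-1$. In both cases $\mathcal O/\pi\mathcal O=\F$.

\begin{lemma}\label{reduce}
Let $K$ be a skew-symmetric matrix of even order over $\mathcal O$, and let $W=\ker(K\bmod\pi)$ have dimension $2k$. For $C,D\in W$ with lifts $c,d$, put $\beta_K(C,D)=\pi^{-1}c^\top Kd\bmod\pi$. This is a well-defined alternating form, and
\[
\operatorname{ord}_\pi\Pf K\ge k+\tfrac12\dim\rad\beta_K .
\]
If $\beta_K$ is nondegenerate, then $\operatorname{ord}_\pi\Pf K=k$ and $\pi K^{-1}$ has entries in $\mathcal O$. In that case column $v$ of $\pi K^{-1}$ reduces to the unique $D\in W$ with $\beta_K(C,D)=C(v)$ for all $C\in W$.
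\end{lemma}

\begin{proof}
Both $Kc$ and $Kd$ are divisible by $\pi$. So $c^\top Kd$ is divisible by $\pi$, and changing a lift changes it by a multiple of $\pi^2$. Also $c^\top Kc=0$.

Extend lifts of a basis of $W$ to an $\mathcal O$-basis. The block $Y$ of $K$ on the added vectors is invertible over $\mathcal O$. Use it to clear the off-diagonal blocks, which changes the first $2k$ basis vectors only by multiples of $\pi$. We obtain an invertible $P$ with $P^\top KP=\pi B\oplus Y$, where $B$ reduces to a Gram matrix of $\beta_K$. Hence
\[
\operatorname{ord}_\pi\Pf K=k+\operatorname{ord}_\pi\Pf B .
\]
The same argument applied to $B$ gives $\operatorname{ord}_\pi\Pf B\ge\frac12\dim\rad\beta_K$.

If $\beta_K$ is nondegenerate, then $B$ is invertible and $\pi K^{-1}=P(B^{-1}\oplus\pi Y^{-1})P^\top$ is integral. If $d$ is its column $v$, then $Kd$ is $\pi$ times the unit vector at $v$. This proves the last assertion.
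\end{proof}

\section{Proof of Theorem \ref{hom}}

Use the notation of (S3). We regard the $4^g$ Pfaffians that compute $m_G$ as values of a single polynomial. Its monomials in many variables have highly divisible coefficients, and its monomials in few variables give highly divisible Gauss sums.

\medskip\noindent\emph{Step 1: the polynomial.}
Choose a basis $\eta_1,\dots,\eta_{2g}$ of $H$ such that
\begin{equation}\label{perp}
\eta_i\cdot[C\wedge D]=0\qquad\text{for all } i>h,\ C\in L,\ D\in L'.
\end{equation}
Let $F_i=\{e\in E:\eta_i\cdot[e]=1\}$. For $I\subseteq\{1,\dots,2g\}$ let $F_I=\bigcap_{i\in I}F_i$, with $F_\varnothing=E$. Give the edge $e$ the weight $\prod_{i:\,e\in F_i}(1-2z_i)$, where the $z_i$ are indeterminates. The weighted skew adjacency matrix is
\begin{equation}\label{Kz}
K(z)=\sum_I(-2)^{|I|}\Big(\prod_{i\in I}z_i\Big)K[F_I].
\end{equation}
Put $f(z)=\Pf K(z)=\sum_a f_az^a\in\Z[z_1,\dots,z_{2g}]$.

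For $z\in\{0,1\}^{2g}$ write $x_z=\sum_iz_i\eta_i$. A matching $M$ then has weight $(-1)^{x_z\cdot[M]}$. By (S3) and Lemma~\ref{gauss} we recover the Arf invariant formula
\begin{equation}\label{arf}
\sum_{z\in\{0,1\}^{2g}}(-1)^{q(x_z)}f(z)=\varepsilon\sum_M\sum_{x\in H}(-1)^{q(x+[M])}=\pm2^g\,m_G .
\end{equation}

\medskip\noindent\emph{Step 2: its coefficients.}
For an integer polynomial $\phi=\sum_a\phi_az^a$ define
\[
\mu(\phi)=\min_a\Big(v_2(\phi_a)-\tfrac12\sum_{i>h}a_i\Big).
\]
Then $\mu(\phi+\psi)\ge\min\{\mu(\phi),\mu(\psi)\}$ and $\mu(\phi\psi)\ge\mu(\phi)+\mu(\psi)$.

Extend a basis of $L'$ to a basis of $L$, and then to a basis of $\F^V$. Lift it to integer vectors $p_j$. The matrix $P$ with these columns has odd determinant. Put $\lambda_j=\frac12$ for the basis vectors of $L'$, put $\lambda_j=\frac14$ for the other basis vectors of $L$, and put $\lambda_j=0$ for the rest. Thus
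\[
\Lambda:=\sum_j\lambda_j=\tfrac14(\dim L+\dim L').
\]
We claim that
\begin{equation}\label{entry}
\mu\big(p_j^\top K(z)p_l\big)\ge\lambda_j+\lambda_l\qquad\text{for all }j,l.
\end{equation}
The right side is at most $1$. We check the contribution of each term of \eqref{Kz}.
\begin{itemize}
\item If $I=\varnothing$, the contribution is the integer $p_j^\top Kp_l$. When $\lambda_j+\lambda_l>0$, one of the two vectors lifts a channel, so this integer is even.
\item If $|I|\ge2$, or if $I=\{i\}$ with $i\le h$, the contribution has $\mu\ge1$.
\item If $I=\{i\}$ with $i>h$, it has $\mu\ge\frac12$. This suffices unless $\lambda_j+\lambda_l>\frac12$. In that case one vector lifts an element of $L'$ and the other lifts an element of $L$. Then $p_j^\top K[F_i]p_l$ is even by \eqref{pair} and \eqref{perp}, so $\mu\ge\frac32$.
\end{itemize}
This proves \eqref{entry}. Each term of $\Pf(P^\top K(z)P)=\det P\cdot f$ uses each index exactly once. Hence $\mu(f)\ge\Lambda$.

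\medskip\noindent\emph{Step 3: summation.}
Suppose the monomial $z^a$ involves exactly $d$ distinct variables. At least $d-h$ of them have index greater than $h$, so Step 2 gives
\[
v_2(f_a)\ge\Lambda+\tfrac12(d-h).
\]
On $\{0,1\}^{2g}$, the function $z^a$ is the indicator of an affine subspace of dimension $2g-d$. By Lemma~\ref{gauss},
\[
v_2\Big(\sum_z(-1)^{q(x_z)}z^a\Big)\ge g-\tfrac12d .
\]
So each monomial of $f$ contributes to \eqref{arf} an integer of valuation at least $\Lambda+g-h/2$. Therefore $v_2(m_G)\ge\Lambda-h/2$. \qed

\section{Sharpness on every surface}

\subsection*{Matrices attached to a path}

Let $n\ge2$ be even and put $N=n+1$. Identify $\F^n$ with the space of functions $\phi:\Z/2N\Z\to\F$ that satisfy $\phi(-y)=\phi(y)$ and $\phi(0)=\phi(N)=0$. The coordinates are $\phi(1),\dots,\phi(n)$. For $t\in\Z$ define operators on this space by
\[
(T_t\phi)(y)=\phi(y+t)+\phi(y-t),\qquad (R\phi)(y)=\phi(y+N)=\phi(N-y).
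\]
Directly from the definitions,
\begin{equation}\label{cheb}
T_0=0,\qquad T_{-t}=T_t,\qquad T_sT_t=T_{s+t}+T_{s-t},\qquad T_{t+N}=RT_t=T_tR .
\end{equation}
The matrix of $T_t$ is symmetric, with entries
\begin{equation}\label{entries}
T_t(x,y)=\#\{\text{choices of signs with }x\pm y\pm t\equiv0\ (\mathrm{mod}\ 2N)\}\bmod2 .
\end{equation}
In particular, $T:=T_1$ is the adjacency matrix of the path on $n$ vertices. It is invertible over $\F$ because $n$ is even.

\subsection*{M\"obius grids}

Let $\mathcal M_n$ be the grid graph on $\{1,\dots,N\}\times\{1,\dots,n\}$, together with $n$ \emph{seam} edges joining $(N,y)$ to $(1,N-y)$. This graph is simple and bipartite, and it embeds in the M\"obius band. For example, $\mathcal M_2=K_{3,3}$.

\begin{proposition}\label{mobius}
For even $n\ge2$, we have $k(\mathcal M_n)=n$ and $v_2(m_{\mathcal M_n})=n/2$.
\end{proposition}

\begin{proof}
Describe a vertex set by its columns $c_1,\dots,c_N\in\F^n$, and put $c_0=Rc_N$ and $c_{N+1}=Rc_1$. The set is a channel exactly when $c_{x-1}+c_{x+1}=Tc_x$ for $1\le x\le N$. So a channel is determined by $c_0$ and $c_1$. Conversely, for any $c_0,c_1$, the sequence
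\[
c_x=T_xT^{-1}c_1+T_{x-1}T^{-1}c_0
\]
has these initial values. By \eqref{cheb} it satisfies the recurrence and $c_{x+N}=Rc_x$. Hence restricting a channel to the first and last columns is an isomorphism $\Ch\to\F^{2n}$, and $k=n$.

To count matchings we use imaginary weights on the seam, following Tesler \cite{Te}. The ends of the seam edges occur around the rectangle in the cyclic order $1,\dots,n,1,\dots,n$. Draw these edges outside the rectangle so that each two cross exactly once, and orient the graph by (S2). Let $F$ be the set of seam edges, and give each of them weight $\ii$. The weighted matrix is $\widetilde K=K+\pi K[F]$, where $\pi=\ii-1$.

A matching with $j$ seam edges contributes $\varepsilon(-1)^{\binom j2}\ii^j=\varepsilon\,\ii^{j^2}$ to the Pfaffian. Thus
\[
\Pf\widetilde K=\varepsilon(m_0+\ii\,m_1),
\]
where $m_0$ and $m_1$ count the matchings with $j$ even and $j$ odd.

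For channels $C,D$, the integer $C^\top KD$ is even, so it is divisible by $\pi^2$. Therefore
\[
\beta_{\widetilde K}(C,D)=\sum_{uv\in F}\big(C(u)D(v)+C(v)D(u)\big)\bmod 2 .
\]
The seam is a perfect matching between the first and last columns, and channels take arbitrary values on those columns. So this form is nondegenerate.

Lemma~\ref{reduce} now gives $\operatorname{ord}_\pi(m_0+\ii m_1)=n$. Hence $m_0+\ii m_1=2^{n/2}(a+\ii b)$, where $a+\ii b$ is a Gaussian integer prime to $\pi$. This means that $a+b$ is odd. The number of matchings is $m_0+m_1=2^{n/2}(a+b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bounds were deduced from Theorem~\ref{hom} in the introduction. For the examples, note that $k(G)$ and $v_2(m_G)$ are additive under disjoint union. The pair $(k,v_2(m_G))$ equals $(1,1)$ for the $4$-cycle and $(2,1)$ for $K_{3,3}$.

Suppose $\Sigma$ is orientable of genus $g$, and let $j=\min\{g,\lfloor k/2\rfloor\}$. Take $j$ copies of $K_{3,3}$, each on its own handle, and $k-2j$ four-cycles. This graph has $v_2(m_G)=k-j$, which is the stated minimum.

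Suppose $\Sigma$ is nonorientable, so that it contains a M\"obius band. Take $\mathcal M_{2\lfloor k/2\rfloor}$, omitting it if $k<2$, and add one $4$-cycle if $k$ is odd. By Proposition~\ref{mobius}, $v_2(m_G)=\lceil k/2\rceil$.

To make these examples connected, add two vertices $a,b$, the edge $ab$, and one edge from $b$ to each old component. The new edges are bridges, so the graph remains bipartite and still embeds in $\Sigma$. Every perfect matching uses $ab$, so $m_G$ is unchanged. A channel must omit $b$ and must restrict to a channel of the old graph. Its value at $a$ is then determined by the condition at $b$. So $k$ is unchanged too.
\end{proof}

\section{Proof of Theorem \ref{digit}}

This section uses no embedding, and it gives a second proof of Theorem~\ref{main}(a). The lower bounds apply to any symmetric integer matrix $A$ with zero diagonal, with $m_G$ replaced by the hafnian of $A$. Taking $A=\left(\begin{smallmatrix}0&B\\B^\top&0\end{smallmatrix}\right)$ covers the permanent of $B$.

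We use the usual commutative algebra for hafnians,
\[
\mathcal R=\Z[x_v:v\in V]/(x_v^2:v\in V).
\]
An element $\phi\in\mathcal R$ with no constant term is a sum of terms of square zero. Hence its divided powers $\phi^{[j]}=\phi^j/j!$ lie in $\mathcal R$. They satisfy
\begin{equation}\label{dp}
(\phi+\psi)^{[j]}=\sum_{a+b=j}\phi^{[a]}\psi^{[b]},\qquad(\phi\psi)^{[j]}=j!\,\phi^{[j]}\psi^{[j]} .
\end{equation}
Put $Q=\sum_{u<v}A_{uv}x_ux_v$ and $x_V=\prod_vx_v$. Then $Q^{[n]}=m_G\,x_V$.

The alternating matrix $A\bmod2$ has rank $2\rho$. By the symplectic normal form,
\begin{equation}\label{sympl}
A\equiv\sum_{i=1}^{\rho}(a_ib_i^\top+b_ia_i^\top)\pmod2
\end{equation}
for vectors $a_i,b_i\in\{0,1\}^V$ that are linearly independent modulo $2$. Put $\ell_i=\sum_va_i(v)x_v$ and $\ell_i'=\sum_vb_i(v)x_v$. Then $Q=2Q_0+\sum_i\ell_i\ell_i'$ for some $Q_0\in\mathcal R$ of degree two. By \eqref{dp},
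\begin{equation}\label{expand}
m_G\,x_V=\sum_{j_0+j_1+\dots+j_\rho=n}\big(2^{j_0}j_1!\cdots j_\rho!\big)\;Q_0^{[j_0]}\prod_{i=1}^{\rho}\ell_i^{[j_i]}(\ell_i')^{[j_i]} .
\end{equation}
Let $s(j)$ be the number of ones in the binary expansion of $j$. Since $v_2(j!)=j-s(j)$, the scalar in parentheses has valuation
\begin{equation}\label{val}
n-\sum_{i=1}^{\rho}s(j_i).
\end{equation}

\medskip\noindent\emph{Part (b).}
The bound follows from \eqref{val} and the inequality $j\ge2^{s(j)}-1$.

For sharpness, choose a maximizing tuple $(t_i)$. We may assume that all $t_i\ge1$. Indeed, if $t_i=0$, then maximality and $\rho\le n$ force some $t_l\ge2$, and moving one unit from $t_l$ to $t_i$ preserves the constraint. Put $n_i=2^{t_i}-1$. Take the disjoint union of the graphs $K_{n_i,n_i}$ and of $n-\sum_in_i$ doubled edges. It has $2n$ vertices and rank $2\rho$ modulo $2$. Its matching count has valuation
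\[
\sum_i(n_i-t_i)+n-\sum_in_i=n-\sum_it_i .
\]

\medskip\noindent\emph{Part (a).}
The ring $\mathcal R/2\mathcal R$ is the algebra of alternating forms on $\F^V$, with $x_v$ the coordinate functionals. Its product is the shuffle product, which has no signs in characteristic $2$. The common kernel of the $\ell_i$ and $\ell_i'$ is $\Ch$.

Let $\theta_i$ be the restriction of $\ell_i^{[2]}(\ell_i')^{[2]}$ to $\Ch$. For $C,D\in\Ch$ we have, in $\F$,
\[
\ell_i^{[2]}(C,D)=\sum_{u\ne v}a_i(u)a_i(v)C(u)D(v)=\ell_i(C)\ell_i(D)+\ell_i(C\cap D)=\ell_i(C\cap D),
\]
and similarly for $\ell_i'$. Hence $\theta_i(C_1,\dots,C_4)$ is the sum, over the three splittings $\{a,b\},\{c,d\}$ of $\{1,2,3,4\}$, of
\[
\ell_i(C_a\cap C_b)\,\ell_i'(C_c\cap C_d)+\ell_i'(C_a\cap C_b)\,\ell_i(C_c\cap C_d).
\]
Summing over $i$ and using \eqref{sympl} gives $\omega=\sum_i\theta_i$. In particular, $\omega$ is an alternating $4$-linear form.

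We have $s(j)\le(j+1)/2$, with equality exactly for $j\in\{1,3\}$. So \eqref{val} is at least $(k+j_0)/2$. It equals $k/2$ exactly when $j_0=0$ and all other $j_i$ lie in $\{1,3\}$. In that case exactly $k/2$ of the $j_i$ equal $3$. Now assume $k$ is even. Since $\ell\,\ell^{[2]}=3\ell^{[3]}$, equation \eqref{expand} gives
\[
\frac{m_G}{2^{k/2}}\,x_V\equiv\Big(\prod_{i=1}^{\rho}\ell_i\ell_i'\Big)\sum_{|I|=k/2}\ \prod_{i\in I}\ell_i^{[2]}(\ell_i')^{[2]}\pmod2 .
\]
Evaluate both sides on the basis of $\F^V$ consisting of $C_1,\dots,C_{2k}$ and $2\rho$ vectors dual to the $\ell_i,\ell_i'$. The form $x_V$ takes the value $1$ on every basis. The first factor on the right vanishes whenever one of its arguments is a channel. Therefore
\begin{equation}\label{lead}
\frac{m_G}{2^{k/2}}\equiv\sum_{|I|=k/2}\Big(\prod_{i\in I}\theta_i\Big)(C_1,\dots,C_{2k})\pmod 2.
\end{equation}

Let $y_1,\dots,y_{2k}$ be the coordinates on $\Ch$ dual to the given basis. Lift the two quadratic factors of $\theta_i$ to quadratic elements $\phi_i,\psi_i$ of $\Z[y]/(y_1^2,\dots,y_{2k}^2)$. Then $\Omega=\sum_i\phi_i\psi_i$ lifts $\omega$. So the coefficient of $y_1\cdots y_{2k}$ in $\Omega^{[k/2]}$ reduces to the sum over $\Pi$ in the theorem.

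On the other hand, $(\phi_i\psi_i)^{[j]}$ is even for $j\ge2$ by \eqref{dp}. Hence
\[
\Omega^{[k/2]}\equiv\sum_{|I|=k/2}\prod_{i\in I}\phi_i\psi_i\pmod 2,
\]
and the same coefficient reduces to the right side of \eqref{lead}. \qed

\section{Plane graphs and Pachter's conjecture}

\begin{proof}[Proof of Theorem \ref{plane}]
Orient $G$ as in (S1). By Lemma~\ref{reduce} with $\pi=2$, it suffices to show that \eqref{beta} equals $\beta_K(C,D)$ for every partition of $C\wedge D$ into cycles.

Use the $0/1$ lifts of $C$ and $D$ in \eqref{pair}. Only the edges of $C\wedge D$ contribute to $C^\top KD$. Consider one cycle $\gamma$ of the partition. Let $\tau_j=\pm1$ be the $j$th term of $\tw(\gamma)$. Let $\sigma_j=1$ if its $j$th edge is oriented counterclockwise, and $\sigma_j=-1$ otherwise. The cycle contributes
\[
\sum_j\sigma_j\tau_j\equiv\sum_j(\tau_j+1-\sigma_j)=\tw(\gamma)+2\,\#\{\text{clockwise edges of }\gamma\}\pmod4 .
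\]
By (S1), the number of clockwise edges is odd exactly when $\gamma$ encloses an even number of vertices. Now sum over $\gamma$. Since $C^\top KD$ is even, so is $\sum_\gamma\tw(\gamma)$. Dividing by $2$ gives \eqref{beta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pachter}]
Let $G$ be the full grid. Put $n=2r$ and $N=2r+1$, and use the matrices $T_t$ from \eqref{cheb} and \eqref{entries}. For a statement $\mathcal P$, write $\mathbf 1[\mathcal P]$ for its indicator.

Call $(x,y)$ black if $x+y$ is even, and white otherwise. Orient every edge from black to white, and then reverse the vertical edges $(x,y)(x,y+1)$ with $x$ odd. Each unit square has exactly one reversed edge, so (S1) applies.

\medskip\noindent\emph{Step 1: the form $\beta$.}
View a vertex set as an $n\times n$ matrix $X$ over $\F$. It is a channel exactly when $TX=XT$. A channel is determined by its first row, so $\dim\Ch\le n$. By \eqref{cheb}, each $T_t$ is a channel. It is black for even $t$ and white for odd $t$. (The black ones are the channels drawn in \cite[\S3]{BL}.) We claim that
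\begin{equation}\label{gram}
\beta(T_s,T_t)=\mathbf 1[\,|s-t|=1\,]\qquad(1\le s,t\le n).
\end{equation}
For channels of the same colour both sides vanish. So let $s$ be even and $t$ odd. Then $\beta(T_s,T_t)$ is, modulo $2$, half the signed number of edges between $T_s$ and $T_t$, with reversed edges counted as $-1$.

The half-turn $(x,y)\mapsto(N-x,N-y)$ preserves both channels, since $RT_tR=T_t$. It exchanges reversed and unreversed vertical edges, so the vertical edges cancel. It also exchanges the horizontal edges having $y\le r$ with those having $y>r$. Writing $\tau(X)=\sum_{y=1}^rX(y,y)$, we obtain
\[
\beta(T_s,T_t)=\tau(T_s\,T\,T_t)=\sum_{\pm,\pm}\tau(T_{s\pm t\pm1}).
\]
As $y$ runs from $1$ to $r$, the numbers $\pm2y$ run once through the nonzero even residues modulo $2N$. So for even $j$, formula \eqref{entries} gives $\tau(T_j)=1+\mathbf 1[2N\mid j]$ in $\F$. The four constant terms cancel. Since $1\le s+t\pm1\le2N-1$ and $|s-t\pm1|<2N$, the claim \eqref{gram} follows.

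The matrix \eqref{gram} is $T$, which is invertible. Hence $T_1,\dots,T_n$ is a basis of $\Ch$, and $\beta$ is nondegenerate. In particular $v_2(m_G)=r$, as is well known \cite{Pa}.

\medskip\noindent\emph{Step 2: the inverse matrix.}
Write $b_i=(i,i)$ and $w_i=(i+1,i)$ for the ends of $e_i$. For $1\le t\le n$, formula \eqref{entries} gives
\[
T_t(b_j)=\mathbf 1[t=2j],\qquad T_t(w_i)=\mathbf 1[t=1]+\mathbf 1[t=2i+1].
\]
Put $D_j=T_1+T_3+\dots+T_{2j-1}$. By \eqref{gram}, $\beta(T_t,D_j)=\mathbf 1[t=2j]=T_t(b_j)$ for $1\le t\le n$. By Lemma~\ref{reduce}, column $b_j$ of $2K^{-1}$ reduces to $D_j$. Therefore
\[
2K^{-1}(w_i,b_j)\equiv D_j(w_i)=1+\mathbf 1[i<j]\equiv\mathbf 1[i\ge j]\pmod2 .
\]
This $r\times r$ matrix is unitriangular modulo $2$, so all its principal minors are $2$-adic units.

\medskip\noindent\emph{Step 3: counting.}
For $I\subseteq\{1,\dots,r\}$, let $m_I$ be the number of perfect matchings of $G$ that contain every $e_i$ with $i\in I$. All matchings of $G$ have the same sign. So deleting the rows and columns $b_i,w_i$ with $i\in I$ from $K$ leaves a matrix of determinant $m_I^2$. The matrix $K^{-1}$ is skew-symmetric and vanishes on pairs of vertices of the same colour. Jacobi's complementary minor identity therefore gives Kenyon's formula \cite{Ke}
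\[
m_I=m_G\,\Big|\det\big(K^{-1}(w_i,b_j)\big)_{i,j\in I}\Big| .
\]
By Steps 1 and 2, $v_2(m_I)=r-|I|$.

Finally, delete the edges $e_i$ with $i\in J$, where $|J|=p$. By inclusion--exclusion, the number of remaining perfect matchings is $\sum_{I\subseteq J}(-1)^{|I|}m_I$. The term $I=J$ has valuation $r-p$, and every other term has larger valuation. So the sum has valuation exactly $r-p$.
\end{proof}

\end{document}
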